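\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\,|\,}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short derivation of the multi-time distribution in discrete polynuclear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Johansson and Rahman on the
multi-time distribution of geometric last-passage percolation under KPZ scaling.
The discrete distribution is expressed through a Fredholm determinant in which every
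block is a single convolution operator cut to a half-line. The scaling limit then
requires the asymptotics of one contour integral, and a triangular factorization
produces the kernel of Johansson and Rahman. For three or more times we make two
corrections to their printed kernel, and we prove that the three-time formula is false
without them.
\end{abstract}

\maketitle

\section{Introduction}

Fix $0<q<1$ and let $\omega(m,n)$, $m,n\ge1$, be independent with
$\Pr[\omega(m,n)=k]=(1-q)q^k$ for $k\ge0$. Discrete polynuclear growth, or geometric
last-passage percolation, is the function
\[
\Gb(m,n)=\max\{\Gb(m-1,n),\Gb(m,n-1)\}+\omega(m,n),\qquad \Gb(m,0)=\Gb(0,n)=0 .
\]
We are concerned with the probability that $\Gb(m_k,n_k)<a_k$ for $k=1,\dots,p$ under the
KPZ scaling
\begin{equation}\label{scaling}
n_k=t_kT-c_1x_k(t_kT)^{2/3},\quad m_k=t_kT+c_1x_k(t_kT)^{2/3},\quad
a_k=c_2t_kT+c_3\xi_k(t_kT)^{1/3}.
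\end{equation}
Here $0<t_1<\dots<t_p$, the $x_k$ and $\xi_k$ are real, $T\to\infty$, bounded rounding
errors are allowed, and
\[
c_1=q^{-1/6}(1+\sqrt q)^{2/3},\qquad c_2=\frac{2\sqrt q}{1-\sqrt q},\qquad
c_3=\frac{q^{1/6}(1+\sqrt q)^{1/3}}{1-\sqrt q}.
\]

Johansson and Rahman \cite[Theorem 1]{JR} expressed the limit as a $(p-1)$-fold contour
integral of a Fredholm determinant. Its kernel $F$ is assembled from seven families of
multiple contour integrals. We reach $F$ through the much smaller kernel $K$ of
\eqref{K}. In \S\ref{sec:discrete} a column of $\Gb$ is encoded as a wedge product, on
which growth acts by multiplication and each constraint acts by a projection. In
\S\ref{sec:fredholm} one row reduction turns the resulting determinant into that of a
lattice version of $K$ (Theorem \ref{thm:2}). Its limit is taken in \S\ref{sec:asy}.
In \S\ref{sec:F} we show that $K$ and $F$ have the same determinant.

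\smallskip
\paragraph{\textbf{The statement that is proved}}
Theorem \ref{thm:1} has all the hypotheses and conclusions of \cite[Theorem 1]{JR}. For
$p=2$ its kernel is exactly the printed one. For $p\ge3$ it differs from the printed one
in one coefficient and in the order of one pair of contours; see \S\ref{sec:discussion}.
This cannot be avoided, since Proposition \ref{prop:printed} shows that the printed
formula is false for $p=3$. All references to \cite{JR} are to the arXiv version.

\smallskip
\paragraph{\textbf{Earlier work}}
The two-time law is due to Johansson \cite{JoTwo}. From there and from \cite{JR} we take
the device of imposing each constraint by an integral over a parameter $\theta$. The
argument of \cite{JR} runs through the transition formula of \cite{JoMar} (see also
\cite{DW}), repeated summation by parts, an orthogonalization, and a steepest descent
analysis of each family of kernels and of several families of error terms. Our Lemma
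\ref{lem:step} is a dual form of that transition formula, with a direct proof. Lemma
\ref{lem:cut} does the work of the summation by parts.

The closest simplification we know is by Rahman \cite{Ra}. It starts from the discrete
theorem of \cite{JR} and reduces the seven families to five by conjugating different
blocks with different weights. We use that idea too. Liu \cite{Liu}, building on
\cite{BL}, found a different multi-time formula for TASEP, and Baik, Prokhorov and Silva
\cite{BPS} connected it with a $(p+1)\times(p+1)$ Riemann--Hilbert problem. For $p=1$,
Theorem \ref{thm:2} is an instance of the Geronimo--Case--Borodin--Okounkov formula
\cite{GC,BO}; other extensions of that kind of identity are in \cite{LT,Pe}. None of these
results is assumed here. We use only classical facts about Fredholm determinants, and the
fact that the Tracy--Widom law is a probability distribution.

\section{Statement of results}

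\subsection{Notation and conventions}\label{sec:notation}

The sign $\oint$ includes the factor $1/2\pi i$. The line $\Re z=d$, oriented upwards, is
$\Gamma_d$, and $\gamma$ is a counter-clockwise circle about $0$ of radius larger than
$1$. On $\R$ or $\Z$, let $P$ and $Q$ be multiplication by $\ind{u\ge0}$ and $\ind{u<0}$.
For non-zero $\theta_1,\dots,\theta_{p-1}$ put
\[
\sigma_k=1-\theta_k^{-1},\qquad \eta_k=1-\theta_k,\qquad \sigma_p=\eta_0=1 .
\]

\paragraph{\textbf{Convolution kernels}}
Let $\G_0=1$ and $\G_k(z)=\exp\{\frac13t_kz^3+t_k^{2/3}x_kz^2-t_k^{1/3}\xi_kz\}$. Set
$V_{jj}=I$, and for $j\neq k$ in $\{0,\dots,p\}$ set
\[
V_{jk}(u,v)=\oint_{\Gamma_{\pm d}}\frac{\G_k(z)}{\G_j(z)}\,e^{z(v-u)}\,dz .
\]
Here and below $\pm$ is the sign of $k-j$. If $d$ exceeds a large enough constant
$d_0\ge1$, the integrand has Gaussian decay and the integral does not depend on $d$. Hence
\begin{equation}\label{bound}
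|V_{jk}(u,v)|\le C_d\,e^{\pm d(v-u)}\qquad\text{for every } d>d_0 .
\end{equation}
Call a kernel \emph{forward} or \emph{backward} if it satisfies \eqref{bound} with the
sign $+$ or $-$, respectively. Varying $d$ slightly improves the bound by a factor
$e^{-c|v-u|}$. So a product of forward kernels, with factors $P$ and $Q$ inserted,
converges absolutely and is forward; the same holds for backward kernels. By the
convolution theorem,
\begin{equation}\label{semigroup}
V_{jl}V_{lk}=V_{jk}\qquad\text{if $l$ lies between $j$ and $k$.}
\end{equation}

\paragraph{\textbf{Fredholm determinants}}
Our kernels have the block form $A_{jk}(u,v)$. As in \cite{JR}, $\det(I+A)$ denotes the
Fredholm series, which is unchanged by conjugation. We say that $A$ is \emph{good} for a
weight $\varpi$ if
\[
|A_{jk}(u,v)|\,e^{\varpi(k,v)-\varpi(j,u)}\le Ce^{-|u|-|v|}.
\]
A good kernel is equivalent to a bounded kernel on a finite measure space, so the
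following classical facts apply \cite{Fr,Si}.
\begin{itemize}
\item[(F1)] The series converges absolutely, by Hadamard's inequality. It commutes with
pointwise limits of kernels when $C$ and $\varpi$ are fixed.
\item[(F2)] The good kernels for a given weight form an algebra, on which $\det(I+\cdot)$
obeys the product formula. A strictly block-triangular $A$ has $\det(I+A)=1$.
\item[(F3)] The series is determined by the cyclic integrals $\tr A^n$, and
$\log\det(I-A)=-\sum_n\tr A^n/n$ when $C$ is small. So $\det(I+AA')=\det(I+A'A)$ if both
products are good and the cyclic integrals converge absolutely.
\end{itemize}

\subsection{The main theorem}

The kernel that we work with lives on $\{0,\dots,p\}\times\R$ and has the blocks
\begin{equation}\label{K}
K_{jk}=\sigma_k\,V_{jk}Q\quad(j<k),\qquad K_{jk}=\eta_k\,V_{jk}P\quad(j>k),\qquad K_{kk}=0 .
\end{equation}

\begin{lem}\label{lem:good}
Let $K$ be built as in \eqref{K} from any kernels that satisfy the inequality
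\eqref{bound} for $d=d_0+1,\dots,d_0+2p-1$. Then $K$ is good for the weight
$\varpi(k,u)=(d_0+2k)u_++(d_0+2p-2k)u_-$, where $u_\pm=\max\{\pm u,0\}$.
\end{lem}

\begin{proof}
If $j>k$ we may assume $v\ge0$. With $d=d_0+2k+1$,
\[
-d(v-u)+\varpi(k,v)-\varpi(j,u)=-v+du-\varpi(j,u)\le-|v|-|u| .
\]
The reflection $(k,u)\mapsto(p-k,-u)$ gives the case $j<k$.
\end{proof}

We now recall the kernel $F$ of \cite{JR}. It acts on
$\mathcal H=L^2(\R_{<0})^{\oplus(p-1)}\oplus L^2(\R_{>0})$ and has blocks indexed by
$1\le r,s\le p$. Put $r^*=\min\{r,p-1\}$, $\chi_r=Q$ for $r<p$, and $\chi_p=P$. For
$\eps\in\{1,2\}^{p-1}$ let
\[
\theta(r\vt\eps)=\theta_1\cdots\theta_{r-1}\prod_{i=1}^{p-1}\theta_i^{1-\eps_i}.
\]
Let $\eps^k$ consist of $k-1$ twos followed by ones, and define
\begin{equation}\label{Theta}
\Theta(r\vt k)=\theta(r\vt\eps^k)-\theta(r\vt\eps^{k+1})\quad\text{for }1\le k<r^*,
\qquad \Theta(r\vt k)=0\quad\text{otherwise}.
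\end{equation}

The basic kernels of \cite[Definition 2.1]{JR} are chains of integrals over vertical
lines, which we take far enough from the imaginary axis to converge. Consecutive variables
are linked by a factor $(z-z')^{-1}$. This factor equals $\int_{y<0}e^{(z-z')y}dy$ if
$\Re z>\Re z'$, and $-\int_{y>0}e^{(z-z')y}dy$ if $\Re z<\Re z'$. Each chain is therefore a
product of $V$s in which a link has become $Q$ or $-P$. We state the definition in this
form and omit the conjugation factor $e^{\mu(v-u)}$.

\begin{defn}\label{def:F}
Let $\Lambda_1=-P$ and $\Lambda_2=Q$. For $j<k$ put
\[
Z^\eps_{jk}=V_{j,j+1}\Lambda_{\eps_{j+1}}V_{j+1,j+2}\cdots\Lambda_{\eps_{k-1}}V_{k-1,k}.
\]
For $\Lambda\in\{Q,-P\}$, the basic kernels have the following $(r,s)$-blocks, each
multiplied by $\chi_r$ on the left and $\chi_s$ on the right. The numbering is that of
\cite{JR}.
\begin{align*}
F_1&=\ind{r=p}\,V_{p-1,p}QV_{p,s^*},&
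F_2[k]&=\ind{s<k<r^*}\,V_{r^*k}QV_{ks},\\
F_3^\Lambda[l]&=\ind{r=p,\,s<l<p}\,V_{p-1,p}QV_{pl}\Lambda V_{ls},&
F_4^\Lambda[k,l]&=\ind{s<l<k<r^*}\,V_{r^*k}QV_{kl}\Lambda V_{ls},\\
F_5&=\ind{j<r^*,\,s=k<p}\,V_{r^*j}PZ^\eps_{jk},&
F_6&=\ind{j<r^*,\,s^*<k}\,V_{r^*j}PZ^\eps_{jk}QV_{ks^*},\\
F_7^\Lambda[l]&=\ind{j<r^*,\,s<l<k}\,V_{r^*j}PZ^\eps_{jk}QV_{kl}\Lambda V_{ls}.
\end{align*}
Let $\sum'$ be the sum over $0\le j<k\le p$ and over all $\eps$ with $\eps_i=2$ for $i<j$
and $\eps_i=1$ for $i>k$, taken with the weight
$(-1)^{\ind{k=p}}\,\theta(r\vt\eps)\prod_{j\le i\le k,\;1\le i<p}(-1)^{\eps_i}$. Set
\begin{align*}
F^{(0)}&=\sum_k(1+\Theta(r\vt k))(1+\Theta(k\vt s))F_2[k],\qquad
F^{(1)}=\sum_k\Theta(r\vt k)F_2[k],\\
F^{(2)}&=\sideset{}{'}\sum\big(F_5+F_6+\ind{j=p-1}F_1\big),\qquad
F^{(3)}=\sum_{k,l}\Theta(r\vt k)(1+\Theta(l\vt s))F_4^Q[k,l],\\
F^{(4)}&=\sideset{}{'}\sum\Big(\sum_l(1+\Theta(l\vt s))\big(F_7^Q[l]+\ind{j=p-1}F_3^Q[l]\big)\\
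&\qquad\quad-\ind{k=p}(1+\Theta(p\vt s))\big(F_7^{-P}[p-1]+\ind{j=p-1}F_3^{-P}[p-1]\big)\\
&\qquad\quad+\ind{k<p}(1+\Theta(k\vt s))F_6\Big),
\end{align*}
and finally $F=-F^{(0)}+F^{(1)}+F^{(2)}-F^{(3)}-F^{(4)}$.
\end{defn}

\begin{thm}\label{thm:1}
Let $p\ge2$. Under the scaling \eqref{scaling},
\[
\lim_{T\to\infty}\Pr\big[\Gb(m_k,n_k)<a_k,\ 1\le k\le p\big]
=\oint_{\gamma^{p-1}}\frac{\det(I+F)_{\mathcal H}}{\prod_k(\theta_k-1)}\,
d\theta_1\cdots d\theta_{p-1},
\]
and these limits form a consistent family of probability distribution functions.
Furthermore, $\det(I+F)_{\mathcal H}=\det(I+K)$ for all non-zero
$\theta_1,\dots,\theta_{p-1}$.
\end{thm}

\subsection{Comparison with the printed kernel}\label{sec:discussion}

Definition \ref{def:F} departs from \cite{JR} in two places. Neither has any effect when
$p=2$.
\begin{itemize}
\item[(C1)] In \cite{JR}, and also in \cite{Ra}, the second term of \eqref{Theta} is
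omitted when $(r,k)=(p,p-2)$. We keep it.
\item[(C2)] In \cite{JR} the kernels $F_3,F_4,F_7$ always have $\Lambda=-P$, that is,
their contours satisfy $d_3<d_2$. We take $\Lambda=Q$, that is $d_3>d_2$, in $F^{(3)}$ and
in the first line of $F^{(4)}$.
\end{itemize}
With (C2), $F^{(3)}$ and $F^{(4)}$ are the operator products that \cite[\S5.3]{JR} intends
them to be; see \eqref{factorF}. The proof also yields the five-family formula of
\cite{Ra}, corrected by (C1). Its determinant is $\det(D+F^{(2)})$ in the notation of
\S\ref{sec:F}.

\section{Discrete considerations: a finite determinant}\label{sec:discrete}

In this section and the next, $p\ge1$ and we fix integers $0<m_1<\dots<m_p$,
$0<n_1<\dots<n_p=N$ and $0\le a_1\le\dots\le a_p$. Put $m_0=n_0=a_0=0$ and
\[
W(y)=\mathbf E[y^{-\omega}]=\frac{1-q}{1-q/y},\qquad g_k(y)=y^{a_k}(1-y)^{n_k}W(y)^{m_k}.
\]
We compute the probability $Pr$ that $\Gb(m_k,n_k)\le a_k$ for every $k$.

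Let $\mathcal L$ be the $L^2$ space of the circle $|y|=2$. For an operator $A$ on
$\mathcal L$, let $A^\wedge$ apply $A$ to every factor of a wedge product; functions of $y$
act by multiplication. For integers $0\le\lambda_1\le\dots\le\lambda_N$ define
\[
\Psi(\lambda)=e_1(\lambda_1)\wedge\dots\wedge e_N(\lambda_N),\qquad e_i(b)=y^{-b}(1-y)^{-i}.
\]
These vectors are uniformly bounded in $\bigwedge^N\mathcal L$, and
\begin{equation}\label{pascal}
e_i(b)=e_i(b+1)-e_{i-1}(b+1).
\end{equation}

\subsection{The Markov step}

The column $\vec\Gb(m)=(\Gb(m,1),\dots,\Gb(m,N))$ is a Markov chain started from $0$.

\begin{lem}\label{lem:step}
$\mathbf E\big[\Psi(\vec\Gb(m+1))\,\big|\,\vec\Gb(m)=\lambda\big]=W^\wedge\Psi(\lambda)$.
\end{lem}

\begin{proof}
The next column is $\lambda'_i=(\lambda_i\vee\lambda'_{i-1})+\omega_i$, where $\lambda'_0=0$
and the $\omega_i$ are independent geometric variables. Put
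\[
\bar e_i(b)=We_i(b)=(1-q)e_i(b)+q\,\bar e_i(b+1),\qquad
\Phi_k(b)=\bigwedge_{i>k}\bar e_i(\lambda_i\vee b).
\]
The factors of $\Phi_k(b)$ and $\Phi_k(b+1)$ differ only for those $i>k$ with
$\lambda_i\le b$, and these form an interval starting at $k+1$. Applying \eqref{pascal} to
them from left to right gives
$\bar e_k(b+1)\wedge\Phi_k(b)=\bar e_k(b+1)\wedge\Phi_k(b+1)$. Therefore
\[
\bar e_k(b)\wedge\Phi_k(b)=(1-q)\,e_k(b)\wedge\Phi_k(b)+q\,\bar e_k(b+1)\wedge\Phi_k(b+1).
\]
Iterating, the left side equals $\mathbf E[e_k(b+\omega)\wedge\Phi_k(b+\omega)]$. At
$b=\lambda_k\vee\lambda'_{k-1}$ this says
\[
\mathbf E\big[e_k(\lambda'_k)\wedge\Phi_k(\lambda'_k)\,\big|\,\omega_1,\dots,\omega_{k-1}\big]
=\Phi_{k-1}(\lambda'_{k-1}).
\]
Use this for $k=N,\dots,1$, and note that $\Phi_0(0)=W^\wedge\Psi(\lambda)$.
\end{proof}

\subsection{The constraints}

Let $\Pi$ be the orthogonal projection of $\mathcal L$ onto the negative powers of $y$. On
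a rational function whose finite poles lie in $|y|<2$, it removes the polynomial part.

\begin{lem}\label{lem:cut}
Let $1\le n\le N$, $a\in\Z$ and $\Xi=(y^a(1-y)^n)^\wedge\Psi(\lambda)$. Then
\[
\ind{\lambda_n\le a}\,\Xi=\oint_\gamma\frac{\theta^{N-n}}{\theta-1}\,
\big(I-(1-\theta^{-1})\Pi\big)^\wedge\,\Xi\;d\theta .
\]
If $n=N$, this also equals $(I-\Pi)^\wedge\Xi$.
\end{lem}

\begin{proof}
Write $\Xi=\sum_l\Xi_l$, where $\Xi_l$ has $l$ factors in the range of $\Pi$ and $N-l$ in
its kernel. The operator under the integral multiplies $\Xi_l$ by $\theta^{-l}$. Since
$\oint_\gamma\theta^i(\theta-1)^{-1}d\theta=\ind{i\ge0}$, the integral is
$\sum_{l\le N-n}\Xi_l$. Also $(I-\Pi)^\wedge\Xi=\Xi_0$.

The $i$-th factor of $\Xi$ is $y^{a-\lambda_i}(1-y)^{n-i}$. If $\lambda_n\le a$, the first
$n$ factors are polynomials, so only $l\le N-n$ occur. If $\lambda_n>a$, the last $N-n+1$
factors lie in the range of $\Pi$, so only $l>N-n$ occur.
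\end{proof}

Let $\Pi_1$ and $\Pi_q$ take the principal part of a function at $y=1$ and at $y=q$. Let
$\mathcal R_k$ be the space of rational functions that vanish at infinity and have poles
only at $1$ and $q$, of orders at most $N-n_k$ and $m_k$ respectively. The space
$\mathcal R_0$ has the basis $e_1(0),\dots,e_N(0)$. Define a map $M$ on $\mathcal R_0$ by
\[
M=\Pi_1\,g_p^{-1}\,(I-\sigma_p\Pi)\frac{g_p}{g_{p-1}}\cdots(I-\sigma_1\Pi)\frac{g_1}{g_0}.
\]

\begin{prop}\label{prop:finite}
$\displaystyle Pr=\oint_{\gamma^{p-1}}\det M\,\prod_{k=1}^{p-1}
\frac{\theta_k^{N-n_k}\,d\theta_k}{\theta_k-1}$.
\end{prop}

\begin{proof}
Let $\mathcal E_k$ be the event that the first $k$ constraints hold, and put
\[
\Upsilon_k=\mathbf E\big[\mathbf 1_{\mathcal E_k}\,(y^{a_k}(1-y)^{n_k})^\wedge\,
\Psi(\vec\Gb(m_k))\big],\qquad\Upsilon_0=\Psi(0).
\]
By Lemmas \ref{lem:step} and \ref{lem:cut}, $\Upsilon_k$ is obtained from $\Upsilon_{k-1}$
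by applying $\big((I-\sigma_k\Pi)\,g_k/g_{k-1}\big)^\wedge$ and, if $k<p$, integrating
against $\theta_k^{N-n_k}d\theta_k/(\theta_k-1)$.

Now $\Omega=\Pi_1g_p^{-1}(I-\Pi)$ is a bounded map from $\mathcal L$ to $\mathcal R_0$. By
the recursion, $\Omega^\wedge\Upsilon_p$ is $\Psi(0)$ times the integral in the statement.
On the other hand, on the event $\mathcal E_p$ the $i$-th factor inside the expectation is
a polynomial $y^{a_p-\lambda_i}(1-y)^{N-i}$. As $W(1)=1$, the map $\Omega$ sends it to
$(1-y)^{-i}$ plus poles of lower order. Hence $\Omega^\wedge\Upsilon_p=Pr\cdot\Psi(0)$.
\end{proof}

\section{Row reduction: representation as a Fredholm determinant}\label{sec:fredholm}

For $\psi=(\psi_0,\dots,\psi_p)$ in $\mathcal R=\bigoplus_{k=0}^p\mathcal R_k$, write
$\psi_{<k}=\sum_{j<k}\psi_j/g_j$ and $\psi_{>k}=\sum_{j>k}\psi_j/g_j$. Define
\begin{equation}\label{Kop}
(\mathcal K\psi)_k=\sigma_k\,\Pi_q(g_k\psi_{<k})+\eta_k\,\Pi_1(g_k\psi_{>k}),
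\end{equation}
where a term with an empty sum is zero. Counting orders of poles shows that $\mathcal K$
maps $\mathcal R$ to itself. It also shows that $\Pi(g_k\psi_{<k})$ lies in $\mathcal R_k$,
where $\Pi_1+\Pi_q$ is the identity.

\begin{lem}\label{lem:row}
$\det(I+\mathcal K)_{\mathcal R}=\det M\,\prod_{k=1}^{p-1}\theta_k^{N-n_k}$.
\end{lem}

\begin{proof}
Define $S$ on $\mathcal R$ by
\[
(S\psi)_0=\Pi_1(\psi_0+\psi_{>0}),\qquad
(S\psi)_k=\psi_k+\sigma_k\Pi(g_k\psi_{<k})\quad(1\le k\le p).
\]
The part of $S$ with indices in $\{1,\dots,p\}$ is unitriangular. If $(S\psi)_k=0$ for all
$k\ge1$, then $g_k\psi_{<k+1}=(I-\sigma_k\Pi)g_k\psi_{<k}$, and so $(S\psi)_0=M\psi_0$. Thus
$M$ is the Schur complement of that part, and $\det S=\det M$.

For $1\le k<p$, subtract $\sigma_k\Pi_1\big(g_k(S\psi)_0\big)$ from $(S\psi)_k$. This row
operation preserves the determinant and the $\Pi_q$-part of the row. Since $g_k$ is regular
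at $1$, the subtracted term is $\sigma_k\Pi_1(g_k\psi_{<k}+\psi_k+g_k\psi_{>k})$. The
$\Pi_1$-part of the row therefore becomes
\[
(1-\sigma_k)\Pi_1\psi_k-\sigma_k\Pi_1(g_k\psi_{>k})
=\theta_k^{-1}\,\Pi_1\big(\psi_k+\eta_k\,g_k\psi_{>k}\big).
\]
Multiplying this part, which has dimension $N-n_k$, by $\theta_k$ gives row $k$ of
$I+\mathcal K$. Rows $0$ and $p$ of $S$ already agree with those of $I+\mathcal K$.
\end{proof}

We now expand in powers of $w=y/\sqrt q$ on the circle $|w|=1$. With $\rho=\sqrt q$, put
\[
\hat g_k(w)=\frac{g_k(\rho w)}{g_k(\rho)}
=w^{a_k}\Big(\frac{1-\rho w}{1-\rho}\Big)^{n_k}\Big(\frac{1-\rho}{1-\rho/w}\Big)^{m_k},
\qquad
\mathsf V_{jk}(u,v)=\oint_{|w|=1}\frac{\hat g_k(w)}{\hat g_j(w)}\,w^{u-v-1}dw .
\]
Let $\mathsf K$ be the matrix on $\{0,\dots,p\}\times\Z$ given by \eqref{K} with
$\mathsf V$ in place of $V$.

\begin{thm}\label{thm:2}
For $p\ge1$ and integers $m_k,n_k,a_k$ as in \S\ref{sec:discrete},
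\[
\Pr\big[\Gb(m_k,n_k)\le a_k,\ 1\le k\le p\big]
=\oint_{\gamma^{p-1}}\frac{\det(I+\mathsf K)}{\prod_k(\theta_k-1)}\,d\theta_1\cdots d\theta_{p-1}.
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:finite} and Lemma \ref{lem:row}, it is enough to show that
$\det(I+\mathcal K)_{\mathcal R}=\det(I+\mathsf K)$. Identify a function on $|w|=1$ with its
Fourier coefficients, so that $Q$ and $P$ keep the negative and the non-negative powers of
$w$. We use the following two properties of $g_k/g_j$.
\begin{itemize}
\item If $j<k$, its only singularity in $|y|\le\rho$ is a pole of order $m_k-m_j$ at $q$.
\item If $j>k$, its only singularity in $|y|\ge\rho$, infinity included, is a pole of
order $n_j-n_k$ at $1$.
\end{itemize}
They show that on $\mathcal R$ we may replace $\Pi_q$ by $Q$ and $\Pi_1$ by $P$ in
\eqref{Kop}. In this form $\mathcal K$ extends to all $(p+1)$-tuples of $L^2$ functions on
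the circle. Its matrix, acting on row vectors of Fourier coefficients, is $\mathsf K$
conjugated by the constants $g_k(\rho)$.

The same two properties show that the extended operators $Q\mathcal KP$ and $P\mathcal KQ$
have their ranges in $\mathcal R$. The remaining parts $Q\mathcal KQ$ and $P\mathcal KP$ are
strictly block-triangular and act on complementary subspaces. Since $\mathcal R$ is
invariant, $\mathcal K^{p+1}$ has its range in $\mathcal R$.

Cauchy's estimate gives $|\mathsf V_{jk}(u,v)|\le C_\delta e^{\delta(v-u)}$ whenever
$|\delta|<\log(1/\rho)$. So for a large constant $\nu$, Lemma \ref{lem:good} applies in the
variables $u/\nu$ and $v/\nu$. Thus $\mathcal K$ is of trace class on the $\ell^2$ space
with norm $\|e^{\varpi(k,u/\nu)}\psi_k(u)\|_2$. This space contains $\mathcal R$ when $\nu$
is large, and the determinant of $I+\mathcal K$ on it is the Fredholm series of
$\mathsf K$. By Lidskii's theorem \cite[Chapter 3]{Si}, that determinant is the product of
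$1+\lambda$ over the non-zero eigenvalues $\lambda$, with algebraic multiplicity. The
corresponding generalized eigenvectors lie in the range of $\mathcal K^{p+1}$, hence in
$\mathcal R$.
\end{proof}

\section{Asymptotics: the KPZ-scaling limit}\label{sec:asy}

Assume \eqref{scaling} and put $\nu=c_3T^{1/3}$. Replacing $a_k$ by $\lceil a_k\rceil-1$
turns the strict inequalities into weak ones, and Theorem \ref{thm:2} applies for large $T$.

\subsection{The basic integral}

\begin{lem}\label{lem:limit}
Let $d_0$ be large enough and $j\ne k$. Then
$\nu\mathsf V_{jk}(\lfloor\nu u\rfloor,\lfloor\nu v\rfloor)\to V_{jk}(u,v)$ for all
$u,v\in\R$. For each $d>d_0$, the left side satisfies the inequality \eqref{bound} for all
large $T$, with a constant independent of $T$.
\end{lem}

\begin{proof}
Move the contour to the circle $w=e^{-z/\nu}$, where $z=\pm d+i\tau$. This gives
\begin{equation}\label{integral}
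\nu\mathsf V_{jk}(\lfloor\nu u\rfloor,\lfloor\nu v\rfloor)=\frac1{2\pi}\int_{-\pi\nu}^{\pi\nu}
\frac{\hat g_k}{\hat g_j}(e^{-z/\nu})\;e^{z(\lfloor\nu v\rfloor-\lfloor\nu u\rfloor)/\nu}\,d\tau .
\end{equation}
Taylor's formula reads
$\log\frac{1-\rho e^\zeta}{1-\rho}=-\frac{c_2}2\zeta-\frac{c_3^2}{2c_1}\zeta^2
-\frac{c_3^3}6\zeta^3+O(\zeta^4)$. Hence
\[
\log\hat g_k(e^{-\zeta})=\Big(\frac{c_2}2(m_k+n_k)-a_k\Big)\zeta
+\frac{c_3^2}{2c_1}(m_k-n_k)\zeta^2+\frac{c_3^3}6(m_k+n_k)\zeta^3+O(T\zeta^4),
\]
and by \eqref{scaling}, $\hat g_k(e^{-z/\nu})\to\G_k(z)$ for every $z$.

It remains to dominate the integrand. Let $j<k$, $g=\hat g_k/\hat g_j$, $m=m_k-m_j$ and
$n=n_k-n_j$. Put $\delta=d/\nu$, $h=1-\cos(\tau/\nu)$ and
$A(\delta)=2\rho e^\delta/(1-\rho e^\delta)^2$. Since
$|1-\rho e^{\delta+i\tau/\nu}|^2=(1-\rho e^\delta)^2(1+A(\delta)h)$ and $A'(0)>0$, we have
for small $\delta$
\[
2\log\frac{|g(e^{-z/\nu})|}{g(e^{-d/\nu})}
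=(n-m)\log\big(1+A(-\delta)h\big)-m\log\frac{1+A(\delta)h}{1+A(-\delta)h}
\le\big(C|n-m|-c\,m\delta\big)h,
\]
where $C,c>0$ depend only on $q$. Now $|n-m|=O(\nu^2)$, $m$ is of order $\nu^3$, and
$\nu^2h\ge2\tau^2/\pi^2$. So the right side is at most $-2\tau^2$ if $d>d_0$ and $d_0$ is
large. As $g(e^{-d/\nu})$ converges, $|g(e^{-z/\nu})|\le C_de^{-\tau^2}$.

For $1/g$ on the line $\Re z=-d$, the same computation applies with $m$ and $n$
interchanged. Both claims now follow from \eqref{integral} and dominated convergence.
\end{proof}

\subsection{Convergence of the determinant}

The step kernel $\nu\mathsf K_{jk}(\lfloor\nu u\rfloor,\lfloor\nu v\rfloor)$ has the same
Fredholm series as $\mathsf K$. By Lemma \ref{lem:limit} it converges pointwise to $K$. By
Lemma \ref{lem:good} it is good, uniformly in large $T$ and in $\theta\in\gamma^{p-1}$. So
(F1) and Theorem \ref{thm:2} give, for every $p\ge1$,
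\begin{equation}\label{limit}
\lim_{T\to\infty}\Pr\big[\Gb(m_k,n_k)<a_k,\ 1\le k\le p\big]
=\oint_{\gamma^{p-1}}\frac{\det(I+K)}{\prod_k(\theta_k-1)}\,d\theta_1\cdots d\theta_{p-1}.
\end{equation}

\subsection{The limit is a consistent family of distributions}

For $p=1$, (F3) shows that the right side of \eqref{limit} is $\det(I-PV_{01}QV_{10}P)$.
Dropping the subscript from $t_1,x_1,\xi_1$, we have
\[
V_{01}(u,v)=t^{-1/3}e^{\frac23x^3+x\lambda}\,\mathrm{Ai}(x^2+\lambda),\qquad
\lambda=\xi+t^{-1/3}(u-v),
\]
and $V_{10}(v,u)$ is the same with $-x$ in place of $x$. After rescaling and conjugation,
$PV_{01}QV_{10}P$ is thus the Airy kernel on $(\xi+x^2,\infty)$. So the one-point limit is
the Tracy--Widom distribution function $F_{\mathrm{GUE}}(\xi+x^2)$ of \cite{TW}, as first
shown in \cite{JoSh}.

It follows that the random vectors with entries
$(\Gb(m_k,n_k)-c_2t_kT)/(c_3(t_kT)^{1/3})$ are tight. The constants in \eqref{bound} are
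locally uniform in the $\xi_k$, so by (F1) the right side of \eqref{limit} is continuous in
$(\xi_1,\dots,\xi_p)$. It is therefore the distribution function of every weak limit point,
and the vectors converge in law. Consistency is preserved under weak limits.

\section{Identification of the kernel}\label{sec:F}

To complete the proof of Theorem \ref{thm:1} we must show that $\det(I+F)=\det(I+K)$. We
reduce both to the same determinant $\det(I-H_+H_-)$.

\subsection{Factorizations}

Write $K=K_++K_-$, where $K_+$ consists of the blocks with $j<k$. Both parts are good and
nilpotent. Put
\[
R_+=(I+K_+)^{-1}K_+,\qquad R_-=K_-(I+K_-)^{-1},\qquad H_+=PR_+,\qquad H_-=QR_- .
\]
Then $I+K=(I+K_+)(I-R_+R_-)(I+K_-)$, while $R_+=R_+Q$ and $R_-=R_-P$. The kernel $H_+$ is
forward and supported on $v<0\le u$, and $H_-$ is backward and supported on $u<0\le v$. So
both are $O(e^{-d(|u|+|v|)})$ for every $d$. By (F2) and (F3),
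\begin{equation}\label{hankel}
\det(I+K)=\det(I-H_+H_-).
\end{equation}
For $j<k$ we have
\begin{equation}\label{Hplus}
(H_+)_{jk}=\sigma_k\,PV_{j,j+1}(I-\sigma_{j+1}Q)V_{j+1,j+2}\cdots(I-\sigma_{k-1}Q)V_{k-1,k}Q .
\end{equation}
Indeed, expanding the brackets and using \eqref{semigroup} gives the series
$P(K_+-K_+^2+\cdots)$.

We turn to $F$. As in \cite{JR}, introduce the strictly lower triangular kernel
\[
B_{rs}=\ind{s<r^*}(1+\Theta(r\vt s))\,\chi_rV_{r^*s}\chi_s .
\]
In a product of kernels on $\mathcal H$, an intermediate block $l$ inserts $Q$ if $l<p$ and
$P$ if $l=p$. So Definition \ref{def:F} says that $F^{(0)}=B^2$, $F^{(3)}=F^{(1)}B$ and
$F^{(4)}=F^{(2)}B$. In the last identity, $F_6$ and $F_1$ give the first line of $F^{(4)}$
through the blocks $l<p$ and the second line through the block $p$; the third line comes
from $F_5$. Hence
\begin{equation}\label{factorF}
I+F=(D+F^{(2)})(I-B),\qquad D=I+B+F^{(1)} .
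\end{equation}

Next we carry out the sum over $\eps$ in $F^{(2)}$. For $0\le j<r$ let
$\kappa_{rj}=\eta_j\theta_{j+1}\cdots\theta_{r-1}$. For fixed $j$ and $k$ the sum factors
over the coordinates $\eps_i$, as follows.
\begin{itemize}
\item An index $i<j$ contributes $\theta_i^{-1}$, and $i=j$ contributes $\theta_j^{-1}-1$.
Together with $\theta_1\cdots\theta_{r-1}$ these make $\kappa_{rj}$, also when $j=0$.
\item An index $j<i<k$ turns $\Lambda_{\eps_i}$ into $P+\theta_i^{-1}Q=I-\sigma_iQ$.
\item The index $i=k$ contributes $-\sigma_k$; for $k=p$ this is the explicit sign in
$\sum'$. An index $i>k$ contributes $1$.
\end{itemize}
By \eqref{Hplus}, the weighted sum of $PZ^\eps_{jk}Q$ is $-\kappa_{rj}(H_+)_{jk}$. Therefore
\begin{equation}\label{F2}
F^{(2)}=-XH_+Y,\qquad X_{rj}=\ind{j<r}\,\kappa_{rj}\,\chi_rV_{r^*j}P,\qquad
Y_{ks}=\ind{s^*\le k}\,QV_{ks^*}\chi_s .
\end{equation}
Here $F_1$ is the term with $j=r^*=p-1$, and $F_5$ is the term with $s=k<p$. The term with
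$s=p$ and $k=p-1$ vanishes because $QP=0$.

All these kernels are good for the weight $\varpi(r,u)=\mu_ru$, where $\mu_r=d_0+2(p-r)$
for $r<p$ and $\mu_p=d_0+2p$. The kernels $B$ and $F^{(1)}$ are backward and supported on
$s<r^*$, so it suffices to take $d=\mu_s-1$ in \eqref{bound}. The entries of $X$ and $Y$
are backward kernels or multiples of projections, so \eqref{F2} gives
$|F^{(2)}_{rs}(u,v)|\le Ce^{du-d'v}$ for any $d,d'>d_0$. Take $d=\mu_r-\operatorname{sgn}u$
and $d'=\mu_s+\operatorname{sgn}v$.

Since $B$ and $D-I$ are strictly triangular, (F2) and (F3) now give
\begin{equation}\label{cyclic}
\det(I+F)=\det(D+F^{(2)})=\det(I-D^{-1}XH_+Y)=\det(I-H_+YD^{-1}X).
\end{equation}
The cyclic integrals converge absolutely because every factor other than $H_+$ is built
from backward kernels and projections, while $H_+$ decays faster than any exponential.

\subsection{A triangular system}

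In view of \eqref{hankel} and \eqref{cyclic}, the next lemma finishes the proof of Theorem
\ref{thm:1}.

\begin{lem}\label{lem:system}
$YD^{-1}X=H_-$.
\end{lem}

\begin{proof}
All the operators involved are bounded on $L^2(\R,e^{-2du}du)$ for $d>d_0$. Given
$\psi=(\psi_0,\dots,\psi_p)$ with entries in this space, let $\phi=D^{-1}X\psi$ and
$f_k=\sum_{s:\,s^*\le k}V_{ks^*}\phi_s$. Then $(Y\phi)_k=Qf_k$, $f_0=0$ and
$f_p=V_{p,p-1}f_{p-1}$. By \eqref{Theta}, $\Theta(r\vt j)=-\kappa_{rj}$ for $1\le j<r^*$.
Using $PQ=0$, it follows that
\[
(D\phi)_r=\chi_r\Big(f_{r^*}-\sum_{j<r}\kappa_{rj}V_{r^*j}Qf_j\Big).
\]
So the equation $D\phi=X\psi$ reads
\begin{equation}\label{system}
\chi_rf_{r^*}=\chi_r\sum_{j<r}\kappa_{rj}V_{r^*j}(Qf_j+P\psi_j),\qquad1\le r\le p .
\end{equation}
Put $b_0=0$ and $b_r=\sum_{j<r}\kappa_{rj}V_{rj}(Qf_j+P\psi_j)$. Then \eqref{system} says
that $Qf_r=Qb_r$ for $r<p$. Since $\kappa_{r+1,j}=\theta_r\kappa_{rj}$ for $j<r$ and
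$\kappa_{r+1,r}=\eta_r$, we obtain for $0\le r<p$
\begin{equation}\label{recursion}
b_{r+1}=V_{r+1,r}\,\tilde b_r,\qquad
\tilde b_r=(1-\eta_r)b_r+\eta_r(Qf_r+P\psi_r)=b_r+\eta_rP(\psi_r-b_r).
\end{equation}
The case $r=p$ of \eqref{system} is $Pf_{p-1}=P\tilde b_{p-1}$. Also
$Qf_{p-1}=Qb_{p-1}=Q\tilde b_{p-1}$. Hence $f_{p-1}=\tilde b_{p-1}$ and $f_p=b_p$, which
shows that $Y\phi=Qb$.

Finally, iterating \eqref{recursion} gives $b_r=\sum_{j<r}\eta_jV_{rj}P(\psi_j-b_j)$. This
means $b=K_-(\psi-b)$, so $b=R_-\psi$ and $Y\phi=H_-\psi$.
\end{proof}

\subsection{The corrections are necessary}

This subsection is not used in the proof of Theorem \ref{thm:1}. Let $\widetilde F$ be the
kernel as printed in \cite{JR}, without (C1) and (C2).

\begin{prop}\label{prop:printed}
Let $p=3$, $t_k=k$, $x_k=0$ and $\xi_k=k^{2/3}L^2$. As $L\to\infty$,
\[
\oint_{\gamma^2}\frac{\det(I+\widetilde F)-\det(I+F)}{(\theta_1-1)(\theta_2-1)}\,
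d\theta_1d\theta_2=-\frac{1+o(1)}{288\pi L^3}\,e^{-4L^3}.
\]
In particular, Theorem \ref{thm:1} is false with $\widetilde F$ in place of $F$.
\end{prop}

\begin{proof}
For $p=3$ we have $F^{(1)}=B^2=0$, so $D^{-1}=I-B$ and $F=-XH_+(Y-YB)$. The corrections
affect only the block
\[
(YB)_{31}=QV_{32}\big(\theta_1Q+(1+\theta_1\theta_2-\theta_2)P\big)V_{21}Q .
\]
In $\widetilde F$ the bracket is $-\theta_1P+(1+\theta_1\theta_2)P$. So (F3) and Lemma
\ref{lem:system} give $\det(I+\widetilde F)=\det(I-H_+(H_-+J))$, where the only non-zero
block of $J$ is
\[
J_{30}=QV_{32}(\theta_1I-\theta_2P)V_{21}QV_{10}P .
\]

Put $\beta=e^{-2L^3/3}$. Integrating along $\Gamma_L$,
\[
V_{k,k+1}(u,v)=V_{k+1,k}(v,u)=\beta e^{L(v-u)}\alpha(v-u),\qquad
\alpha(y)=\frac1{2\pi}\int_\R e^{-L\tau^2-i\tau^3/3+i\tau y}\,d\tau .
\]
For $L\ge1$ we have $\|\alpha\|_\infty,\|\alpha\|_2\le1$, and convolution with $\alpha$ is a
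contraction of $L^2(\R)$. Hence the $(j,k)$-blocks of $H_\pm$ and $J$ are bounded by
$C\beta^{|j-k|}e^{-L(|u|+|v|)}$, with $C$ independent of $L$. A term of
$\tr(H_+(H_-+J))^n$ that contains $J$ is a closed walk on $\{0,1,2,3\}$ with at least $n+2$
unit steps in each direction. So it is $O(C^n\beta^{2n+4})$, and by (F3)
\[
\det(I+\widetilde F)-\det(I+F)=-\tr\big((H_+)_{03}J_{30}\big)+O(\beta^8).
\]
The $\theta$-integrals keep the monomials with non-negative exponents. By \eqref{Hplus},
they turn this trace into
\begin{equation}\label{traces}
\tr\big(PV_{02}PV_{23}\,Q\,V_{31}QV_{10}P\big)
-\tr\big(PV_{01}PV_{13}\,Q\,V_{32}PV_{21}QV_{10}P\big).
\end{equation}

Each trace in \eqref{traces} has the form
$\beta^6\iint_{v<0<u}e^{2L(v-u)}k_1(u,v)k_2(u,v)\,du\,dv$, where $k_1$ and $k_2$ are chains
of three $\alpha$s with projections between them. The Fourier transform of
$\sqrt L\,\alpha(\sqrt L\,y)$ tends to $e^{-\tau^2}$, boundedly and in $L^2$. Hence
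$\sqrt L\,k_i(u/L,v/L)$ converges boundedly. Its limit is $(12\pi)^{-1/2}$ times the
probability that a Brownian bridge $\mathsf b$ from $0$ to $0$ on $[0,3]$ has the signs
prescribed by the projections at times $1$ and $2$. The correlation of $\mathsf b_1$ and
$\mathsf b_2$ is $1/2$, so $\Pr[\mathsf b_1<0<\mathsf b_2]=1/6$. Therefore \eqref{traces} is
asymptotic to $\beta^6/(48\pi L^3)$ times
\[
\Pr[\mathsf b_2>0]\Pr[\mathsf b_1<0]-\Pr[\mathsf b_1>0]\Pr[\mathsf b_1<0<\mathsf b_2]
=\tfrac14-\tfrac1{12}=\tfrac16 . \qedhere
\]
\end{proof}

The first trace in \eqref{traces} arises from omitting (C2) and the second from omitting
(C1). Neither vanishes for large $L$, so each correction is needed on its own.

\end{document}
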